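\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Conflict-free matchings and Steiner systems of high girth]{A variational formula for conflict-free matchings and Steiner systems of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading exponential order, the partition function of the matchings that avoid a bounded system of conflicts in a hypergraph of large degree and small codegrees. The answer is a maximum over fractional matchings, and it holds at every fixed activity and conflict density. As the main application we show that, for all design parameters and every girth, the number of nearly complete Steiner systems of high girth has a growth constant, and we give a variational formula for it. The same constant bounds the number of complete systems from above. The Poisson prediction suggested by the random greedy process is correct for weak conflicts, but for designs with large blocks it fails already at the first nontrivial girth.
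\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix integers $q>r\ge2$ and $g\ge3$. A \emph{partial $(n,q,r)$-Steiner system} is a family of $q$-subsets of $[n]$, called blocks, that covers every $r$-set at most once. It is \emph{complete} if it covers every $r$-set. Put
\[
k=\binom qr,\qquad b=\frac1k\binom nr,\qquad d=\binom{n-r}{q-r},
\]
so that a complete system has $b$ blocks and each $r$-set lies in $d$ potential blocks. Call a family of $j\ge2$ blocks \emph{dense} if it spans at most $(q-r)j+r$ points. A system has \emph{girth greater than $g$} if it has no dense subfamily of at most $g$ blocks. Let $S_g(n,m)$ be the number of such systems with $m$ blocks.

Our goal is to find the constant $\kappa$ for which $S_g(n,m)\approx(e^\kappa d)^m$ when $m$ is close to $b$. Let $\cC_j$ be the set of inclusion-minimal dense families of $j$ blocks, and let $\cC=\cC_3\cup\dots\cup\cC_g$. Without a girth condition the constant is $-(k-1)$. If the number of members of $\cC$ in a random system had a Poisson lower tail, it would be
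\begin{equation}\label{eq:kappa0}
\kappa_0=-(k-1)-\lim_{n\to\infty}\sum_{j=3}^g\frac{|\cC_j|}{b\,d^j}.
\end{equation}
This is the lower bound that the random greedy process provides \cite{BW,GKLO,GJKKL}. For triple systems its sharpness was conjectured in \cite{GKLO}; see also \cite{BW}. Kwan and Pham \cite{KP} recently confirmed this for $(q,r,g)=(3,2,4)$, that is, for Pasch-free triple systems.

We treat all $q,r$ and $g$. A \emph{fractional packing} is an assignment $x$ of nonnegative weights to the $q$-sets in which every $r$-set receives total weight at most one. Write $|x|=\sum_ex_e$ and
\begin{equation}\label{eq:Psi}
\Psi(x)=\sum_ex_e\log\frac1{d\,x_e}-(k-1)|x|-\sum_{C\in\cC}\ \prod_{e\in C}x_e .
\end{equation}

\begin{thm}\label{thm:steiner}
Fix $q>r\ge2$ and $g\ge3$, and let
\begin{equation}\label{eq:kappa}
\kappa=\kappa(q,r,g)=\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \frac1b\max\big\{\Psi(x):\ |x|\ge(1-\delta)b\big\},
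\end{equation}
where the maximum is over fractional packings. Then $\kappa$ is finite, $\kappa\ge\kappa_0$, and \eqref{eq:kappa} also holds with $\liminf$ in place of $\limsup$. Moreover:
\begin{enumerate}
\item[(a)] With $m=\lfloor\gamma b\rfloor$,
\[
\lim_{\gamma\uparrow1}\ \limsup_{n\to\infty}\ \Big|\frac1m\log S_g(n,m)-\log d-\kappa\Big|=0 .
\]
\item[(b)] There are at most $(e^{\kappa+o(1)}d)^b$ complete systems of girth greater than $g$.
\end{enumerate}
\end{thm}

The uniform packing $x\equiv1/d$ gives the value $\kappa_0$. It is not always optimal, so the maximum in \eqref{eq:kappa} cannot be dispensed with.

\begin{thm}\label{thm:break}
For $r=2$ and $g=4$ we have $\kappa_0=1-\binom q2-\frac1{24}q(q-1)(q-2)^4$. There is an absolute constant $c>0$ such that $\kappa(q,2,4)\ge\kappa_0+cq^2$ for all sufficiently large $q$.
\end{thm}

\begin{remark}\label{rmk:short}
We do not prove a lower bound matching (b) for complete systems. The two-sided statement is (a), which concerns nearly complete systems. For complete triple systems the lower bound with constant $\kappa_0$ is due to Kwan, Sah, Sawhney and Simkin \cite{KSSS}. Hence the conjecture of \cite{GKLO} holds for every $g$ with $\kappa(3,2,g)=\kappa_0$.
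\end{remark}

Theorem \ref{thm:steiner} comes from a general formula for conflict-free matchings (Theorem \ref{thm:main}), which assumes no symmetry or regularity of the underlying hypergraph.

\subsection{Entropy and open edges}\label{sec:method}
Reveal the edges of a random conflict-free matching in random order, and call an edge \emph{open} if it could still be added. The entropy of the matching is bounded in terms of the probabilities that edges are open. If the edges behaved independently, with marginals $x$, then at time $t$ these probabilities would be
\[
\prod_{v\in e}\big(1-t\,x(v)\big)\cdot\exp\Big(-\sum_{C\ni e}\ \prod_{f\in C\setminus\{e\}}t\,x_f\Big),
\]
where $x(v)$ is the total weight at $v$. Integrating the logarithm over $t$ produces our functional.

Independence is false in general, since a typical edge comes close to completing a conflict with probability bounded away from zero. However, we only need it for the edges that obstruct a \emph{random} edge $e$. These are spread out so widely that their correlations can be seen in a small sample of the matching. An energy increment then shows that, after conditioning on such a sample, little correlation remains. For the lower bound we run a greedy process whose time-dependent rates make it follow a prescribed $x$.

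\subsection{Previous works}
The random-order entropy bound is due to Radhakrishnan \cite{Rad}. Linial and Luria \cite{LL} applied it to triple systems, Luria \cite{Luria} to hypergraph matchings, and Keevash \cite{Keevash} obtained matching bounds for designs. Formulas in terms of the entropy of fractional matchings go back to Cuckler and Kahn \cite{CK}.

Nearly complete triple systems of high girth were constructed in \cite{BW,GKLO}, and complete ones in \cite{KSSS}. Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}, and independently Delcourt and Postle \cite{DP1}, developed the general theory of conflict-free matchings. The first of these papers contains a counting lower bound of the type \eqref{eq:kappa0}. Complete systems of high girth exist for all $q$ and $r$ \cite{DP2}.

Without the matching constraint, the problem is a lower tail problem for a random subset at the critical density. Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS} treated the beginning of this regime. The work closest to ours is that of Kwan and Pham \cite{KP}, who proved variational formulas throughout the regime. They also determined the numbers of Pasch-free triple systems and intercalate-free Latin squares up to factors $e^{o(n^2)}$, matching the lower bounds of \cite{KSSS,KSSS2}. Our upper bound shares with their approach the use of a random partition and a Poisson approximation. To our knowledge, no formula was known for general conflict systems on matchings, or for Steiner systems of general parameters and girth.

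Conditioning on a small random sample to remove correlations was used for lower tails by Kozma and Samotij \cite{KS}. Our version is an energy increment in the manner of Frieze and Kannan \cite{FK}. The short-time iteration in \S\ref{sec:lower} is the classical uniqueness argument for moment hierarchies, as in Lanford \cite{Lanford}. The proofs below are self-contained.

\subsection{Discussion}
Two questions remain. The first is the lower bound for complete systems. It would require combining the weighted process of \S\ref{sec:lower} with a high-girth absorption argument such as those of \cite{KSSS,DP2}. The second is to solve \eqref{eq:kappa}. We do not know the least $q$ with $\kappa(q,2,4)>\kappa_0$. Our error terms are also not quantitative enough to let the conflict density grow.

\subsection{Organization}
In \S\ref{sec:general} we state the general formula. In \S\ref{sec:expansion} we expand the probability that an edge is open. The upper and lower bounds are proved in \S\ref{sec:upper} and \S\ref{sec:lower}, and Theorem \ref{thm:steiner} in \S\ref{sec:steiner}. In \S\ref{sec:other} we prove Theorem \ref{thm:break} and treat weak conflicts.

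\subsection{Notational conventions}
Logarithms are natural, $0\log0=0$, and $\Ent$ denotes Shannon entropy. We often use that a Bernoulli($p$) variable has entropy at most $p(1+\log(1/p))$. For a weighting $x$ of the edges of a hypergraph, a vertex $v$ and a set $W$ of edges, we write
\[
x(v)=\sum_{e\ni v}x_e,\qquad x_W=\prod_{e\in W}x_e,\qquad |x|=\sum_ex_e .
\]
We call $x\ge0$ a \emph{fractional matching} if $x(v)\le1$ for all $v$. Implied constants may depend on the fixed parameters $k,\ell,\Gamma,\lambda$ introduced below, or on $q,r,g$. They never depend on $d$, $\eta$ or the number of vertices. Further dependencies are stated where they occur.

\section{A variational formula for conflict-free matchings}\label{sec:general}

Fix $k,\ell\ge2$. Let $H=(V,E)$ be a $k$-uniform hypergraph on $N$ vertices, and put $b=N/k$. A \emph{conflict system} is a family $\cC$ of matchings of $H$, each with between $2$ and $\ell$ edges, none containing another. Let $\cC_j$ consist of the conflicts of size $j$, and define the links
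\[
L_j(e)=\{C\setminus\{e\}:e\in C\in\cC_j\},\qquad L(e)=\bigcup_jL_j(e).
\]
A matching is \emph{free} if it contains no conflict. The following conditions are similar to those in \cite{GJKKL,DP1}.

\begin{defn}\label{def:bounded}
The pair $(H,\cC)$ is \emph{$(d,\Gamma,\eta)$-bounded} if for all $2\le j\le\ell$:
\begin{enumerate}
\item[(B1)] each vertex lies in at most $d$ edges, and each pair of vertices in at most $\eta d$;
\item[(B2)] $|L_j(e)|\le\Gamma d^{j-1}$ for each edge $e$, and for $2\le i<j$ any $i$ edges lie in at most $\eta d^{j-i}$ members of $\cC_j$;
\item[(B3)] for each edge $e$ and vertex $w$, at most $\eta d^{j-1}$ members of $L_j(e)$ cover $w$;
\item[(B4)] $|L_j(e)\cap L_j(f)|\le\eta d^{j-1}$ for all disjoint edges $e,f$.
\end{enumerate}
\end{defn}

We always take $\eta\le1$. Note that $|E|\le bd$. For $\lambda>0$ and a fractional matching $x$, define
\begin{gather*}
Z(\lambda)=\sum_{M\text{ free}}(\lambda/d)^{|M|},\\
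\Phi_\lambda(x)=\sum_ex_e\Big(1+\log\frac\lambda{d\,x_e}\Big)-\sum_v\Big(x(v)+(1-x(v))\log(1-x(v))\Big)-\sum_{C\in\cC}x_C .
\end{gather*}

\begin{thm}[Variational formula]\label{thm:main}
For all $k,\ell\ge2$ and $\Gamma,\lambda,\eps>0$ there is $\eta>0$ such that every $(d,\Gamma,\eta)$-bounded pair satisfies
\[
\Big|\log Z(\lambda)-\max_x\Phi_\lambda(x)\Big|\le\eps N,
\]
where the maximum is over fractional matchings.
\end{thm}

Large $\lambda$ selects nearly perfect matchings. With $\Psi$ as in \eqref{eq:Psi}, set
\[
z(\delta)=\frac1b\log\sum_{\substack{M\text{ free}\\|M|\ge(1-\delta)b}}d^{-|M|},\qquad
\psi(\delta)=\frac1b\max_{|x|\ge(1-\delta)b}\Psi(x),\qquad
\varphi(\lambda)=\frac1b\max_x\Phi_\lambda(x)-\log\lambda .
\]
The first two quantities may equal $-\infty$.

\begin{cor}[Nearly perfect matchings]\label{cor:perfect}
Along any sequence of bounded pairs with $k,\ell,\Gamma$ fixed, $N\to\infty$ and $\eta\to0$,
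\[
\lim_{\delta\downarrow0}\limsup z(\delta)=\lim_{\delta\downarrow0}\limsup\psi(\delta)=\lim_{\lambda\to\infty}\limsup\varphi(\lambda).
\]
The same holds with $\liminf$ throughout.
\end{cor}

\begin{proof}
All three quantities are monotone in their arguments. Let $\lambda\ge1$ and $0<\delta\le1/e$. We have $\lambda^{-b}Z(\lambda)=\sum_Md^{-|M|}\lambda^{-(b-|M|)}$ and $Z(1)\le e^{|E|/d}\le e^b$. Splitting the sum at $|M|=(1-\delta)b$ and using Theorem \ref{thm:main} gives
\[
z(\delta)-\delta\log\lambda-o(1)\le\varphi(\lambda)\le\max\{z(\delta),\,1-\delta\log\lambda\}+o(1).
\]
Next,
\[
\Phi_\lambda(x)-b\log\lambda=\Psi(x)-(b-|x|)\log\lambda-\sum_v(1-x(v))\log(1-x(v)).
\]
The last term, with its sign, is nonnegative. By concavity it is at most $N\delta\log(1/\delta)$ when $|x|\ge(1-\delta)b$. Also $\Phi_1(x)\le|E|/d\le b$ for all $x$. Hence
\[
\psi(\delta)-\delta\log\lambda\le\varphi(\lambda)\le\max\{\psi(\delta)+k\delta\log(1/\delta),\,1-\delta\log\lambda\}.
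\]
Take $\limsup$ or $\liminf$ along the sequence. In the left inequalities let $\delta\to0$ and then $\lambda\to\infty$. In the right inequalities take these limits in the opposite order.
\end{proof}

\begin{example}[Steiner systems]\label{ex:steiner}
Let $V$ be the set of $r$-subsets of $[n]$, and identify each $q$-set with the edge formed by its $r$-subsets. Let $\cC$ be as in the introduction. The free matchings are exactly the partial systems of girth greater than $g$. This pair is $(d,O(1),O(1/n))$-bounded, as we now check.

Condition (B1) is clear. A conflict of size $j$ through a given block has at most $(q-r)(j-1)$ further points. By minimality, any $i$ of its blocks with $2\le i<j$ span more than $(q-r)i+r$ points. These two facts give (B2). Prescribing a point outside $e$ saves a factor of order $n$, which gives (B3). For (B4), let $U\in L_j(e)\cap L_j(f)$. Since $U$ is not dense and $U\cup\{f\}$ is, $f$ has at least $r+1$ points in the span of $U$. The blocks $e$ and $f$ share fewer than $r$ points, so this span contains one of the at most $q$ points of $f\setminus e$. Again we save a factor of order $n$.
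\end{example}

For a fractional matching $y$ put
\[
a_e(y)=\prod_{v\in e}(1-y(v))\cdot\exp\Big(-\sum_{U\in L(e)}y_U\Big).
\]
Since $u\int_0^1\log(1-tu)\,dt=-u-(1-u)\log(1-u)$, and each conflict of size $j$ is counted $j$ times with a factor $\int_0^1t^{j-1}dt$, we have
\begin{equation}\label{eq:integral}
\Phi_\lambda(x)=\sum_ex_e\int_0^1\Big(1+\log\frac{\lambda\,a_e(tx)}{d\,x_e}\Big)dt .
\end{equation}
Call $x$ \emph{tame} if $x_e\le\lambda/d$ for all $e$ and $x(v)\le\lambda/(1+\lambda)$ for all $v$. For tame $x$ and $t\in[0,1]$,
\begin{equation}\label{eq:a0}
a_e(tx)\ge a_0:=(1+\lambda)^{-k}e^{-\mu(\lambda)},\qquad\text{where }\ \mu(D):=\Gamma\sum_{j=2}^\ell D^{j-1}.
\end{equation}

\begin{lem}\label{lem:tame}
Every maximizer of $\Phi_\lambda$ is tame.
\end{lem}

\begin{proof}
If $x_e>0$ then $x_e$ may be decreased. So at a maximizer the derivative $\log(\lambda a_e(x)/(dx_e))$ is nonnegative. Thus $x_e\le(\lambda/d)(1-x(v))$ for each $v\in e$. Summing over $e\ni v$ gives $x(v)\le\lambda(1-x(v))$.
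\end{proof}

\section{The probability that an edge is open}\label{sec:expansion}

An edge $e$ is \emph{open} for a free matching $M$ if $e\notin M$ and $M\cup\{e\}$ is a free matching. With $Y_e$ the number of $U\in L(e)$ contained in $M$,
\begin{equation}\label{eq:open}
\1[e\text{ open}]=\prod_{v\in e}\Big(1-\sum_{f\ni v}\1[f\in M]\Big)\cdot\1[Y_e=0].
\end{equation}

For $B\subseteq e$ and $m\ge0$, a \emph{$(B,m)$-tuple at $e$} is a sequence $\tau=(U_1,\dots,U_m,(f_v)_{v\in B})$ with $U_i\in L(e)$ and $v\in f_v\in E$. Its \emph{components} are the sets $U_i$ and the singletons $\{f_v\}$, and $W(\tau)$ is their union. Let $K$ be a set of edges with $e\notin K$ such that $K\cup\{e\}$ is a free matching. We call $\tau$ \emph{generic for $K$} if $K$ and the components are pairwise disjoint sets of edges and $K\cup W(\tau)$ is a free matching.

\begin{lem}\label{lem:generic}
With implied constants depending on $m$ and $|K|$, the following hold.
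\begin{enumerate}
\item[(a)] Among the $(B,m)$-tuples with prescribed component sizes, of sum $s$, only $O(\eta d^s)$ are not generic.
\item[(b)] Consider the $(B,m)$-tuples with distinct $U_1,\dots,U_m$ for which $K$ and the components are not pairwise disjoint. The sum of $d^{-|W(\tau)\setminus K|}$ over these tuples is $O(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose the components in order, with the $U_i$ first. A component of size $u$ has $O(d^u)$ choices. Let $K'$ be the union of $K$ and the earlier components. Call a choice \emph{bad} if it covers a vertex covered by $K'$, or creates a conflict with $K'$, or is an edge $f_v$ containing a second vertex of $e$. A tuple with no bad choice is generic. So it suffices to show that, if no earlier choice was bad, only $O(\eta d^u)$ choices are bad.

Consider $U\in L_{u+1}(e)$. By (B3), $O(\eta d^u)$ choices cover a vertex of $K'$. Otherwise suppose $C\subseteq K'\cup U$ is a conflict, and let $I=C\cap U$. Then $I$ is nonempty because $K'$ is free, and $C\setminus I$ is nonempty because conflicts are not nested. There are $O(1)$ possibilities for $C\setminus I$.
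\begin{itemize}
\item If $I\ne U$, then (B2) gives $O(d^{|I|})$ choices for $I$ and at most $\eta d^{u-|I|}$ for $U\supset I$.
\item If $I=U$ and $|C\setminus I|\ge2$, then (B2) gives at most $\eta d^u$ choices.
\item If $I=U$ and $C\setminus I=\{f\}$, then $f$ is disjoint from $e$, and (B4) applies.
\end{itemize}
Now consider $f_v$. The vertex $v$ is not covered by $K'$. By (B1), $O(\eta d)$ choices contain a vertex of $K'$ or another vertex of $e$. By (B3) for conflicts of size two, and (B2) for larger ones, $O(\eta d)$ choices create a conflict.

(b) For any set $K'$ of bounded size, the sum of $d^{-|U\setminus K'|}$ over the choices $U$ of one component is $O(1)$, by (B1) and (B2). So we may choose the components in any order, and need only gain one factor $O(\eta)$.

If some $U_i$ meets $K$, choose it first. It is not contained in $K$, since $K\cup\{e\}$ is free, so (B2) gives the gain. If no $U_i$ meets $K$ but $U_h$ meets $U_i$ with $h\ne i$, choose $U_h$ and then $U_i$. Since $U_i\not\subseteq U_h$, (B2) again gives the gain. An edge $f_v$ meets $e$, so it lies neither in $K$ nor in any $U_i$. The only remaining case is $f_v=f_{v'}$ with $v\ne v'$, and here (B1) gives the gain.
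\end{proof}

\begin{lem}[Expansion lemma]\label{lem:expansion}
Let $M$ be a random free matching with $\P(W\subseteq M)\le(D/d)^{|W|}$ for all $W\subseteq E$. Let $y$ be a fractional matching with entries at most $D/d$. For $K$ and $e$ as above and any integer $S\ge1$,
\begin{multline*}
\big|\P(K\subseteq M,\ e\text{ open})-y_K\,a_e(y)\big|
\le\sum_{B\subseteq e}\sum_{m=0}^S\frac1{m!}\sum_{\tau}\big|\P(K\cup W(\tau)\subseteq M)-y_{K\cup W(\tau)}\big|\\
+\Big(\frac Dd\Big)^{|K|}\Big(\frac{2\mu(D)^{S+1}}{(S+1)!}+O(\eta)\Big).
\end{multline*}
Here $\tau$ runs over the $(B,m)$-tuples at $e$ that are generic for $K$, and the implied constant depends on $D$, $S$ and $|K|$.
\end{lem}

\begin{proof}
The Bonferroni inequalities give
\[
\Big|\1[Y_e=0]-\sum_{m\le S}(-1)^m\binom{Y_e}m\Big|\le\binom{Y_e}{S+1}.
\]
The first factor in \eqref{eq:open} takes values in $\{0,1\}$. By Lemma \ref{lem:generic}(b) and (B2),
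\[
\E\,\1[K\subseteq M]\binom{Y_e}{S+1}\le\Big(\frac Dd\Big)^{|K|}\Big(\frac{\mu(D)^{S+1}}{(S+1)!}+O(\eta)\Big).
\]
Up to this error, expanding \eqref{eq:open} writes $\P(K\subseteq M,\ e\text{ open})$ as
\[
\sum_{B\subseteq e}\sum_{m\le S}\frac{(-1)^{|B|+m}}{m!}\sum_\tau\P(K\cup W(\tau)\subseteq M),
\]
where $\tau$ runs over tuples with distinct $U_i$. A non-generic tuple contributes only if it is of the kind in Lemma \ref{lem:generic}(b). So we may restrict to generic tuples at a cost of $O(\eta)(D/d)^{|K|}$.

In $a_e(y)$, replace the exponential by its Taylor polynomial of degree $S$. The error is at most $\mu(D)^{S+1}/(S+1)!$. Expanding gives the same signed sum over all tuples, with the product of the $y$-weights of the components as summand. By Lemma \ref{lem:generic}(a) we may restrict to generic tuples at a cost of $O(\eta)$. Multiply by $y_K\le(D/d)^{|K|}$ and subtract.
\end{proof}

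\section{Proof of Theorem \ref{thm:main} -- the upper bound}\label{sec:upper}

\subsection{An entropy bound}
For a random set $X$, let $X^t$ be obtained by keeping each element independently with probability $t$.

\begin{lem}\label{lem:entropy}
Let $X$ be a random free matching with marginals $x_e=\P(e\in X)$. For every integer $T\ge1$,
\[
\Ent(X)\le\sum_{e:\,x_e>0}x_e\Big(1+\log\frac1{x_e}+\frac1T\sum_{i=0}^{T-1}\log\P(e\text{ is open for }X^{i/T})\Big).
\]
\end{lem}

\begin{proof}
Give the edges of $X$ independent uniform labels in $\{0,\dots,T-1\}$, and let $X_i$ be the edges with label $i$. Then
\[
\Ent(X)+\E|X|\log T=\sum_i\Ent(X_i\mid X_0,\dots,X_{i-1}).
\]
The union $X_0\cup\dots\cup X_{i-1}$ is distributed as $X^{i/T}$. Let $\pi$ be the probability that $e$ is open for it. The event $e\in X_i$ has probability $x_e/T$ and implies that $e$ is open. So its conditional entropy, given whether $e$ is open, is at most $(x_e/T)(1+\log(T\pi/x_e))$. Sum over $e$ and $i$.
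\end{proof}

\subsection{Decorrelation}
Fix $S$. Let $\cT_s$ be the set of pairs $(e,\tau)$, where $\tau$ is a $(B,m)$-tuple at $e$ that is generic for $\emptyset$, with $m\le S$ and $|W(\tau)|=s$. Only $s\le s_*:=k+\ell S$ occur. In this subsection implied constants may depend on $S$.

The next lemma makes precise the claim in \S\ref{sec:method} that these tuples are spread out when $e$ is allowed to vary.

\begin{lem}\label{lem:spread}
Let $I$ be a set of $i\ge1$ edges. The number of $(e,\tau)\in\cT_s$ with $I\subseteq W(\tau)$ is $O(d^{s+1-i})$. If $i\ge2$, it is $O(\eta d^{s+1-i})$.
\end{lem}

\begin{proof}
We may assume that $I$ is a matching. Fix the kinds and sizes of the components, and the component containing each edge of $I$. There are $O(1)$ ways to do so. Consider a component of size $u$ with $i'$ prescribed edges. By (B1) and (B2):
\begin{enumerate}
\item[(i)] given $e$, it has $O(d^{u-i'})$ choices, with an extra factor $\eta$ if $0<i'<u$;
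\item[(ii)] if $i'\ge1$, it can be chosen together with $e$ in $O(d^{u+1-i'})$ ways, with an extra factor $\eta$ if $i'\ge2$.
\end{enumerate}
Applying (ii) to one component and (i) to the others proves the first bound.

Let $i\ge2$. If some component has two prescribed edges, apply (ii) to it. Otherwise two components have exactly one prescribed edge each, say $f$ and $f'$. If one of these components has size at least two, apply (ii) to the other and gain $\eta$ from (i). If both are singletons, then $e$ meets, or forms a conflict of size two with, each of $f$ and $f'$. By (B1), (B3) and (B4) there are $O(\eta d)$ such edges $e$. Now apply (i) to the remaining components.
\end{proof}

Let $M$ be a random free matching chosen with probability proportional to $(\lambda/d)^{|M|}$. Fix $\rho\in(0,1/2]$ and an integer $J\ge1$. Colour the edges of $M$ independently, using each of the colours $1,\dots,J$ with probability $\rho/J$ and the colour $*$ with probability $1-\rho$. Let $M_1,\dots,M_J,M_*$ be the colour classes, and set
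\[
\cF_i=\sigma(M_1,\dots,M_i),\qquad x^{(i)}_e=\P(e\in M_*\mid\cF_i),\qquad\theta=\frac\rho{J(1-\rho)}\le1 .
\]
Deleting edges from a free matching leaves a free matching. Comparing each coloured matching with the one obtained by deleting $W$, we get for $0\le i<J$
\begin{equation}\label{eq:dom}
\P(W\subseteq M_*\mid\cF_i)\le(\lambda/d)^{|W|},\qquad\P(W\subseteq M_{i+1}\mid\cF_i)\le(\theta\lambda/d)^{|W|}.
\end{equation}
The same comparison gives $x_e^{(i)}\le(\lambda/d)(1-x^{(i)}(v))$ for $v\in e$ and $0\le i\le J$. So $x^{(i)}$ is tame.

\begin{lem}[Decorrelation lemma]\label{lem:decor}
If $\eta\le\theta^{s_*}$, there is $0\le i<J$ such that for all $s\le s_*$,
\[
\sum_{(e,\tau)\in\cT_s}\E\,\Big|\P(W(\tau)\subseteq M_*\mid\cF_i)-x^{(i)}_{W(\tau)}\Big|=O\big(|E|/\sqrt J\big).
\]
The implied constant does not depend on $\rho$ or $J$.
\end{lem}

\begin{proof}
For each $f$, the sequence $(x_f^{(i)})_{i\le J}$ is a martingale with values in $[0,\lambda/d]$. Its increments are orthogonal. So for some $i<J$ the increments $\Delta_f=x_f^{(i+1)}-x_f^{(i)}$ satisfy
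\begin{equation}\label{eq:energy}
\sum_f\E\Delta_f^2\le\frac{\lambda^2|E|}{d^2J}.
\end{equation}

Let $f\notin W$. Recolouring $W$ from $*$ to $i+1$ multiplies the probability of a coloured matching by $\theta^{|W|}$, and changes neither $M_1,\dots,M_i$ nor the event $f\in M_*$. Therefore
\begin{align}
\P(W\cup\{f\}\subseteq M_*\mid\cF_i)&-\P(W\subseteq M_*\mid\cF_i)\,x_f^{(i)}\notag\\
&=\theta^{-|W|}\,\E\big[\1[W\subseteq M_{i+1}]\,(\1[f\in M_*]-x_f^{(i)})\bigm|\cF_i\big]\notag\\
&=\theta^{-|W|}\,\E\big[\1[W\subseteq M_{i+1}]\,\Delta_f\bigm|\cF_i\big].\label{eq:swap}
\end{align}

For each $(e,\tau)\in\cT_s$, list the edges of $W(\tau)$ in some order as $g_1,\dots,g_s$, and let $W_h=\{g_1,\dots,g_h\}$. By telescoping and \eqref{eq:swap}, the sum in the lemma is at most
\begin{equation}\label{eq:tele}
\sum_{h=2}^s\Big(\frac\lambda d\Big)^{s-h}\sum_f\E\big[G_{f,h}\,|\Delta_f|\big],\qquad
G_{f,h}=\theta^{-(h-1)}\sum_{\substack{(e,\tau)\in\cT_s\\g_h=f}}\1[W_{h-1}\subseteq M_{i+1}].
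\end{equation}
Expand $\E G_{f,h}^2$ as a sum over pairs of terms, and let $c$ be the size of the intersection of the two sets $W_{h-1}$. By Lemma \ref{lem:spread} there are $O(d^{2s})$ pairs with $c=0$, and $O(\eta d^{2s-c})$ pairs for each $c\ge1$. By \eqref{eq:dom}, each pair contributes at most $\theta^{-c}(\lambda/d)^{2(h-1)-c}$. Thus
\[
\E G_{f,h}^2=O\big(d^{2(s-h+1)}(1+\eta\theta^{-s})\big)=O\big(d^{2(s-h+1)}\big).
\]
By Cauchy--Schwarz and \eqref{eq:energy}, the expression \eqref{eq:tele} is $O(d)\sum_f(\E\Delta_f^2)^{1/2}=O(|E|/\sqrt J)$.
\end{proof}

\subsection{Conclusion}
Take $i$ from Lemma \ref{lem:decor}, put $x=x^{(i)}$, and assume also that $\eta\le J^{-1/2}$. Let $\pi_e(t)$ be the conditional probability, given $\cF_i$, that $e$ is open for $(M_*)^t$. Apply Lemma \ref{lem:expansion} to the conditional law of $(M_*)^t$, with $K=\emptyset$, $D=\lambda$ and $y=tx$. Thinning multiplies each discrepancy in Lemma \ref{lem:decor} by $t^s\le1$. So for all $t\in[0,1]$,
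\begin{equation}\label{eq:avg}
\sum_e\E|\pi_e(t)-a_e(tx)|\le\xi|E|,\qquad\xi=\frac{2\mu(\lambda)^{S+1}}{(S+1)!}+O_S(J^{-1/2}).
\end{equation}

Let $M_\circ=M\setminus M_*$. Given $M_\circ$, its colouring is independent of $M_*$. Hence
\[
\Ent(M)\le\Ent(M_\circ)+\Ent(M_*\mid M_\circ)\le\Ent(M_\circ)+\Ent(M_*\mid\cF_i).
\]
We combine this with the identity $\log Z(\lambda)=\Ent(M)+\E|M|\log(\lambda/d)$.

Each edge lies in $M_\circ$ with probability at most $\rho\lambda/d$, and $p\mapsto p(1+\log(\lambda/(dp)))$ is increasing on $[0,\lambda/d]$. So
\[
\Ent(M_\circ)+\E|M_\circ|\log(\lambda/d)\le\lambda\rho\,(1+\log(1/\rho))\,N .
\]
For $M_*$ we apply Lemma \ref{lem:entropy} conditionally on $\cF_i$. By \eqref{eq:a0},
\[
\log\pi_e(t)\le\log a_e(tx)+|\pi_e(t)-a_e(tx)|/a_0 .
\]
The function $t\mapsto\log a_e(tx)$ is monotone with values in $[\log a_0,0]$. Its Riemann sum is therefore within $\log(1/a_0)/T$ of its integral. Using \eqref{eq:integral}, \eqref{eq:avg} and $x_e\le\lambda/d$, we obtain
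\[
\Ent(M_*\mid\cF_i)+\E|M_*|\log(\lambda/d)\le\E\,\Phi_\lambda(x)+\frac{N\log(1/a_0)}T+\frac{\lambda\xi N}{a_0}.
\]
Choose $\rho$ small and $T,S$ large, then $J$ large, and finally $\eta$ small. This gives $\log Z(\lambda)\le\max\Phi_\lambda+\eps N$. \qed

\section{Proof of Theorem \ref{thm:main} -- the lower bound}\label{sec:lower}

It suffices to show that $\log Z(\lambda)\ge\max\Phi_\lambda-o(N)$ along every sequence of bounded pairs with $\eta\to0$. Let $x$ be a maximizer. It is tame by Lemma \ref{lem:tame}.

\subsection{A weighted greedy process}
For $t\in[0,1]$ put $R_t(e)=x_e/a_e(tx)$. By \eqref{eq:a0}, $R_t(e)\le D/d$ with $D=\lambda/a_0$. Give each edge an independent Poisson clock of rate $R_t(e)$. Start from the empty matching, and add an edge whenever its clock rings while it is open. Let $M_t$ be the matching at time $t$. An edge can be present only if its clock has rung, so $\P(W\subseteq M_t)\le(D/d)^{|W|}$.

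\begin{lem}\label{lem:track}
For each $t\in[0,1]$ we have $\max_e|\P(e\text{ is open for }M_t)-a_e(tx)|\to0$.
\end{lem}

\begin{proof}
Taking upper limits along the sequence, define
\begin{align*}
\alpha_s(t)&=\limsup\ \max_{|K|\le s}\ (d/D)^{|K|}\big|\P(K\subseteq M_t)-(tx)_K\big|,\\
\beta_s(t)&=\limsup\ \max_{|K|\le s,\ e}\ (d/D)^{|K|}\big|\P(K\subseteq M_t,\ e\text{ open})-(tx)_K\,a_e(tx)\big|.
\end{align*}
In the first line $K$ is a free matching. In the second, $e\notin K$ and $K\cup\{e\}$ is a free matching. Both quantities lie in $[0,1]$. Let $\mu=\mu(D)$ and $A=(1+D)^k$. Apply Lemma \ref{lem:expansion}, count the tuples using (B1) and (B2), and let $S\to\infty$. This gives
\begin{equation}\label{eq:beta}
\beta_s(t)\le A\sum_{m\ge0}\frac{\mu^m}{m!}\,\alpha_{s+k+\ell m}(t).
\end{equation}

For a free matching $K$,
\begin{align*}
\frac d{dt}\P(K\subseteq M_t)&=\sum_{e\in K}R_t(e)\,\P(K\setminus\{e\}\subseteq M_t,\ e\text{ open}),\\
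\frac d{dt}(tx)_K&=\sum_{e\in K}R_t(e)\,(tx)_{K\setminus\{e\}}\,a_e(tx).
\end{align*}
Suppose that $\alpha_s(t_0)=0$ for all $s$, as is the case for $t_0=0$. Subtracting these equations and using the reverse Fatou lemma and \eqref{eq:beta}, we get for $t\ge t_0$
\[
\alpha_s(t)\le s\int_{t_0}^t\beta_s(u)\,du\le sA\sum_{m\ge0}\frac{\mu^m}{m!}\int_{t_0}^t\alpha_{s+k+\ell m}(u)\,du .
\]
Iterate $j$ times, bound the last $\alpha$ by one, and use $y^j/j!\le e^y$:
\begin{align*}
\alpha_s(t)&\le\frac{(A(t-t_0))^j}{j!}\sum_{m_1,\dots,m_j}\Big(s+kj+\ell\sum_im_i\Big)^j\prod_i\frac{\mu^{m_i}}{m_i!}\\
&\le e^s\Big(A(t-t_0)\exp(k+\mu e^\ell)\Big)^j .
\end{align*}
Letting $j\to\infty$ shows that $\alpha_s(t)=0$ for all $s$ whenever $t-t_0\le(2A\exp(k+\mu e^\ell))^{-1}$. This step length does not depend on $t_0$, so all $\alpha_s$ vanish on $[0,1]$. By \eqref{eq:beta}, so does $\beta_0$.
\end{proof}

\subsection{Change of measure}
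An outcome of the process is a free matching $M=M_1$ together with its arrival times $(t_e)\in[0,1]^M$. With respect to counting measure on $M$ and Lebesgue measure on the times, its density is
\[
p=\prod_{e\in M}R_{t_e}(e)\cdot\exp\Big(-\int_0^1\sum_{e\text{ open for }M_t}R_t(e)\,dt\Big).
\]
The integral of $(\lambda/d)^{|M|}$ against the same reference measure is $Z(\lambda)$. Thus $Z(\lambda)\ge\E[(\lambda/d)^{|M|}/p]$, and Jensen's inequality gives
\[
\log Z(\lambda)\ge\sum_e\int_0^1\P(e\text{ is open for }M_t)\,R_t(e)\Big(1+\log\frac\lambda{d\,R_t(e)}\Big)dt .
\]
For $0\le R\le D/d$ we have $|R(1+\log(\lambda/(dR)))|=O(1/d)$. By Lemma \ref{lem:track} and bounded convergence, replacing the probability by $a_e(tx)$ changes the right side by $o(|E|/d)=o(N)$. After this replacement it equals $\Phi_\lambda(x)$, by \eqref{eq:integral}. \qed

\section{Proof of Theorem \ref{thm:steiner}}\label{sec:steiner}

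We work with the pairs of Example \ref{ex:steiner}, writing $\Phi^{(n)}_\lambda$, $z_n$ and $\psi_n$ to show the dependence on $n$.

\begin{lem}\label{lem:converge}
For each $\lambda>0$, the sequence $P_n=b^{-1}\max\Phi_\lambda^{(n)}$ converges.
\end{lem}

\begin{proof}
Note that $0\le P_n\le\lambda$. Fix a large $n_0$, with parameters $b_0$ and $d_0$, and let $x$ be a maximizer for $n_0$. It is tame. For $n\to\infty$ choose $\pi:[n]\to[n_0]$ whose fibres differ in size by at most one, and let $L=\lceil n/n_0\rceil$. Put $x'_e=L^{-(q-r)}x_{\pi(e)}$ if $\pi$ is injective on the block $e$, and $x'_e=0$ otherwise. As $n\to\infty$,
\[
d/L^{q-r}\to(1+O(1/n_0))\,d_0,\qquad b/L^r\to(1+O(1/n_0))\,b_0 .
\]
In particular $x'_e=O(1/d)$. We compare the three sums in $\Phi_\lambda$.

Each block of $[n_0]$ has $(1+o(1))L^q$ lifts. So the edge sum for $x'$ is $L^r$ times the edge sum for $x$, up to $O(b/n_0)+o(b)$.

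If $\pi$ is injective on an $r$-set $v$ then $x'(v)\le x(\pi(v))$, and otherwise $x'(v)=0$. So $x'$ is a fractional packing. Since $u+(1-u)\log(1-u)$ is increasing and vanishes at zero, the vertex sum for $x'$ is at most $L^r$ times that for $x$.

A conflict of size $j$ in $[n_0]$ has at most $(q-r)j+r$ points, and hence at most $L^{(q-r)j+r}$ lifts on whose point set $\pi$ is injective. These lifts contribute at most $L^r$ times the conflict sum for $x$. There are $O(n^{(q-r)j+r}/n_0)$ other conflicts of size $j$, each of weight $O(d^{-j})$. They contribute $O(b/n_0)$.

Therefore $\liminf_nP_n\ge P_{n_0}-O(1/n_0)$, and the lemma follows on taking the upper limit in $n_0$.
\end{proof}

By Lemma \ref{lem:converge} and Corollary \ref{cor:perfect}, the upper and lower limits in $n$ of both $z_n(\delta)$ and $\psi_n(\delta)$ all decrease to the same number $\kappa$ as $\delta\downarrow0$. The uniform packing shows that $\kappa\ge\kappa_0$, and $\kappa\le\lim_nP_n\le1$ at $\lambda=1$.

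For $m\ge(1-\delta)b$ we have $S_g(n,m)\le d^me^{bz_n(\delta)}$. This proves (b) and the upper bound in (a).

For the lower bound let $m=\lfloor\gamma b\rfloor$ and $\delta=1-\gamma$. Since $\liminf z_n(\delta)\ge\kappa$, there is $m'$ with $m\le m'\le b$ and $S_g(n,m')\ge d^{m'}e^{(\kappa-o(1))b}$. Put $i=m'-m$. Every system with $m'$ blocks contains one with $m$ blocks. There are $bd$ potential blocks, so every system with $m$ blocks lies in at most $(bd)^i/i!$ systems with $m'$ blocks. As $i\le\delta b+1$,
\[
S_g(n,m)\ge d^m\exp\big((\kappa-\delta-\delta\log(1/\delta)-o(1))\,b\big).
\]
Letting $\gamma\uparrow1$ completes the proof. \qed

\section{Other applications}\label{sec:other}

\subsection{Designs with large blocks}
We prove Theorem \ref{thm:break}. Let $r=2$ and $g=4$. Three blocks of a partial system span at least $3q-3$ points, so they are not dense. Four blocks are dense exactly when their six pairwise intersections are six distinct points. Counting these configurations gives
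\[
\nu:=\lim_{n\to\infty}\frac{|\cC_4|}{b\,d^4}=\frac{q(q-1)(q-2)^4}{24},
\]
which is the stated value of $\kappa_0$.

Let $\Omega=\{\pm1\}^2$, with the uniform measure and nontrivial characters $\chi_0,\chi_1,\chi_2$. Suppose that $w$ is a symmetric probability density on $\Omega^q$ whose two-coordinate marginals are uniform. Let $w_3$ be its three-coordinate marginal. Assign types in $\Omega$ to the points of $[n]$ as evenly as possible, and let $x_e=(1-C/n)\,w(\text{types of }e)/d$. For a large constant $C=C(w)$, this is a fractional packing with $|x|=(1-o(1))b$.

Since $w\le4^q$, we have $\E\,w\log w\le q\log4$. In the conflict sum, averaging over the points that lie in just one block replaces $w$ by $w_3$. Hence
\begin{equation}\label{eq:test}
\kappa\ge1-\binom q2-q\log4-\nu\,t(w_3),
\end{equation}
where, for independent uniform $\omega_1,\dots,\omega_6\in\Omega$,
\[
t(w_3)=\E\,w_3(\omega_1,\omega_2,\omega_3)\,w_3(\omega_1,\omega_4,\omega_5)\,w_3(\omega_2,\omega_4,\omega_6)\,w_3(\omega_3,\omega_5,\omega_6).
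\]
Uniformity of the pair marginals means that $w_3=1+\sum_{i,j,l}A_{ijl}\,\chi_i\otimes\chi_j\otimes\chi_l$ for a symmetric tensor $A$. Each $\omega_i$ occurs in exactly two factors, so orthogonality gives
\[
t(w_3)=1+Q(A),\qquad Q(A)=\sum_{i_1,\dots,i_6}A_{i_1i_2i_3}A_{i_1i_4i_5}A_{i_2i_4i_6}A_{i_3i_5i_6}.
\]

Let $A^*$ be the symmetric tensor with $A^*_{000}=-1$, $A^*_{011}=A^*_{022}=1$, and zero entries apart from permutations of these. The terms of $Q(A^*)$ correspond to labellings of the edges of $K_4$ by $\{0,1,2\}$. In a nonzero term, the edges with nonzero labels form the empty graph, a triangle or a four-cycle, and they all have the same label. Thus
\[
Q(A^*)=1-4\cdot2+3\cdot2=-1 .
\]
We now construct $w$ with $A$ close to a multiple of $A^*$ of order $1/q$. It is a mixture of two laws for a sequence $(\omega_1,\dots,\omega_q)$.

The first law is uniform on the sequences in which the four type counts differ by at most one. For these sequences $|\sum_a\chi_i(\omega_a)|\le3$, and the law is invariant under permutations of $\Omega$. Expanding the sums over distinct coordinates gives
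\[
\E\chi_i(\omega_1)=0,\qquad\E\chi_i(\omega_1)\chi_j(\omega_2)=-\sigma\,\1[i=j],\qquad\E\chi_i(\omega_1)\chi_j(\omega_2)\chi_l(\omega_3)=O(q^{-2}),
\]
where $\sigma=(1+O(1/q))/q$. Here and below the implied constants are absolute.

For the second law, choose a random vector $v\in[-\frac13,\frac13]^3$, and then choose the types independently with density $1+\sum_iv_i\chi_i$. We take $v$ to satisfy
\[
\E v_i=0,\qquad\E v_iv_j=\tfrac1{27}\1[i=j],\qquad\E v_iv_jv_l=\zeta A^*_{ijl}
\]
for an absolute constant $\zeta>0$. Such a vector exists. The monomials of degree at most three are linearly independent on the cube. So there is a polynomial $P$ whose moments of degree at most two, against the uniform law, vanish, and whose third moments are $A^*$. Give $v$ the density $1+\zeta P$ relative to the uniform law, with $\zeta$ small.

Use the second law with probability $p$ and the first otherwise, where $p/27=(1-p)\sigma$. Then $p$ is of order $1/q$, the pair marginals are uniform, and $A=p\zeta A^*+O(q^{-2})$. Hence $t(w_3)=1-(p\zeta)^4+O(q^{-5})$. Since $\nu$ is of order $q^6$, \eqref{eq:test} gives $\kappa\ge\kappa_0+c'q^2-O(q)$ for an absolute $c'>0$. \qed

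\subsection{Weak conflicts}
In the opposite direction, the Poisson prediction holds for every regular system whose conflict degrees are small enough.

\begin{prop}\label{prop:weak}
For each $\ell$ there is $c(\ell)>0$ with the following property. In the setting of Corollary \ref{cor:perfect}, suppose that $H$ is $d$-regular and that $|L_j(e)|=\gamma_jd^{j-1}$ for all $e$ and $j$. If $\gamma_j\to\bar\gamma_j$ and $\sum_j\gamma_j\le c(\ell)$, then all the limits in that corollary equal $-(k-1)-\sum_j\bar\gamma_j/j$.
\end{prop}

\begin{proof}
The uniform fractional matching gives the lower bound. For the upper bound let $\phi(u)=u\log u-u+1$. There is $C=C(\ell)$ such that, for $j\le\ell$ and $u_1,\dots,u_j\ge0$,
\[
\prod_iu_i\ge1+\sum_i(u_i-1)-C\sum_i\phi(u_i).
\]
Indeed, if all $u_i\le2$, expand the product and use that $\phi(u)\ge(u-1)^2/4$ on $[0,2]$. Otherwise the right side is negative for large $C$, because $\phi(u)/u$ is bounded below on $[2,\infty)$.

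Apply this inequality to each conflict with $u_e=dx_e$. Put $\gamma=\sum_j\gamma_j$ and $F=d^{-1}\sum_e\phi(u_e)\ge0$. Since $|E|=bd$,
\[
\sum_{C'\in\cC}x_{C'}\ge b\sum_j\frac{\gamma_j}j-\gamma(b-|x|)-C\gamma F,\qquad
\sum_ex_e\log\frac1{d\,x_e}=b-|x|-F .
\]
If $C\gamma\le1$, it follows that $\Psi(x)\le-(k-1)b-b\sum_j\gamma_j/j+(k+\gamma)(b-|x|)$. Now let $\delta\downarrow0$ in the definition of $\psi(\delta)$.
\end{proof}

\end{document}
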